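# On the isochronous systems of 4 Ordinary Differential Equations $\dot x_n=P_2^{(n)}(x)/(x_1+x_2)$: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the real systems $\dot x_n=P_2^{(n)}(x)/(x_1+x_2)$, $n=1,2,3,4$, with quadratic numerators, *all* of whose solutions have a given period $T$. Those which conserve $x_1+x_2$ form 4 explicitly solvable families, with exactly 16 free parameters. The others form 3 further families, unless they have exactly 2 equilibria. We also find all the quadratic vector fields on $\mathbb R^3$ with a periodic flow: there are 5 normal forms.

## 1. Introduction

Calogero [1] recently studied the system of 4 nonlinear Ordinary Differential Equations (ODEs)

$$\dot x_n=P_2^{(n)}(x_1,x_2,x_3,x_4)/(x_1+x_2),\qquad n=1,2,3,4,\tag{1}$$

whose numerators are polynomials of degree 2, with 60 coefficients in all. His aim was to identify the systems all of whose solutions have an assigned period $T$. He imposed the 15 constraints

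$$P_2^{(1)}+P_2^{(2)}=0,\tag{2}$$

which make the denominator constant, and then looked for sinusoidal solutions. The resulting conditions involve the initial data, and concern only the solution with those data (see the Remark in **Section 2**).

**Notation**: we set $u=x_1+x_2$ and $\omega=2\pi/T$. Quantities are real unless declared complex, and *quadratic* means of degree at most 2. A vector field is *isochronous on* an open set if every solution starting there remains there for all time and has period $T$, not necessarily minimal. The system (1) is *isochronous* if it is so on its whole domain $u\neq0$. In normal forms the dot refers to the rescaled time $k\omega t$, again called $t$, where $k$ is a positive integer; the period $T$ then becomes $2\pi k$. We write $J(\xi,\eta)=(-\eta,\xi)$, and $L\phi$ for the derivative of a function $\phi$ along a vector field $L$. A *traceless form* in $(\xi,\eta)$ is a linear combination of $\xi\eta$ and $\xi^2-\eta^2$. ∎

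In the plane, the quadratic isochronous centers were found by Loud [2] (see also [3]), and systems of even degree have no global center [4]. The results known to us in 3 dimensions are local: they concern the neighborhood of a zero-Hopf point [5], or a center manifold [6]. For constructions of isochronous systems see [7, 8].

In **Section 2** we give *necessary and sufficient* conditions for isochrony in the whole class (2), with no assumption on the form of the solutions. In **Section 3** we also remove the constraint (2). **Section 4** summarizes the results. The necessity of the conditions is proved in **Appendices A**, **B** and **C**.

## 2. Constant denominator

Under (2), the system (1) restricts to a quadratic vector field on each hyperplane $u=\mathrm{const}\neq0$. We first classify these fields.

**Theorem 1.** *A nonzero quadratic vector field is isochronous on $\mathbb R^3$ if and only if, for some $k$ and in some affine coordinates, $(\dot\xi,\dot\eta,\dot\zeta)$ is one of*

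$$(-\eta,\ \xi,\ 0),\tag{3a}$$
$$(-\eta+\zeta^2,\ \xi,\ 0),\tag{3b}$$
$$(-\eta+\zeta^2,\ \xi+2\xi\zeta,\ \xi),\tag{3c}$$
$$(-\eta,\ \xi,\ \xi\eta),\tag{3d}$$
$$(-\eta,\ \xi,\ \xi\zeta).\tag{3e}$$

*No 2 of these are affinely equivalent.*

**Theorem 2.** *A nonzero system (1) satisfying (2) is isochronous if and only if, for some $k$ and in some affine coordinates $(u,\xi,\eta,\zeta)$ on $\mathbb R^4$, it has one of the 4 forms*

$$\dot\xi=-\eta+\frac{f(\zeta)}u,\qquad\dot\eta=\xi+\frac{g(\zeta)}u,\qquad\dot\zeta=0;\tag{4a}$$

$$\dot\xi=-\eta+\frac{f(\zeta)}u,\qquad\dot\eta=\xi+\frac{\xi f'(\zeta)}u,\qquad\dot\zeta=\xi;\tag{4b}$$

$$\dot\xi=-\eta+\frac\kappa u,\qquad\dot\eta=\xi,\qquad\dot\zeta=\frac{\xi(\alpha+\beta\eta+\gamma\zeta)}u;\tag{4c}$$

$$\dot\xi=-\eta,\qquad\dot\eta=\xi,\qquad\dot\zeta=\frac{\alpha\xi+\beta\eta+\gamma\xi\eta}u.\tag{4d}$$

*Here $f,g$ are arbitrary quadratic polynomials and $\alpha,\beta,\gamma,\kappa$ are arbitrary constants. The set of all these systems has dimension exactly 16 in the space of coefficients.*

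Each system (4) is solved by $W(t)=W(0)e^{it}$ together with the following relations.

| System | $W$ | Relation determining $\zeta$ |
|---|---|---|
| (4a) | $\xi+g/u+i(\eta-f/u)$ | $\zeta$ is constant |
| (4b) | $\xi+i(\eta-f/u)$ | $\zeta-\operatorname{Im}W$ is constant |
| (4c) | $\xi+i(\eta-\kappa/u)$ | $\zeta=\Phi(\eta)$, where $u\Phi'=\alpha+\beta\eta+\gamma\Phi$ |
| (4d) | $\xi+i\eta$ | $u\zeta-\alpha\eta+\beta\xi-\gamma\eta^2/2$ is constant |

The ODE for $\Phi$ is linear, so its solutions exist for all $\eta$. Hence every solution of (4) has period $2\pi$. The fields (3) are cases of (4) with $u=1$, so this proves sufficiency in both theorems.

**Remark.** The concluding section of [1] suggests that all solutions are periodic for a family with 34, or 40, free coefficients. By Theorem 2 the correct number is 16. The reason for the difference is that a sinusoidal solution does not make the other solutions periodic. For example, $\dot u=0$, $\dot\xi=-\eta$, $\dot\eta=\xi$, $\dot\zeta=\zeta$ has sinusoidal solutions when $\zeta(0)=0$, and unbounded ones otherwise.

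## 3. Evolving denominator

Suppose now that (1) is isochronous and (2) fails. The polynomial $P_2^{(1)}+P_2^{(2)}$ must still vanish on $u=0$. Otherwise an orbit of $dx_n/d\tau=P_2^{(n)}$ would cross that hyperplane transversally. With $dt=u\,d\tau$, it would give a solution of (1) reaching $u=0$ at a finite time. Hence $\dot u$ is an affine function of $x$.

By *reciprocal coordinates* $(h,v,s_1,s_2)$ we mean affine coordinates on the space of the 4 variables $(1,x_2,x_3,x_4)/u$, with $h=\kappa/u$ for a constant $\kappa\neq0$. Since $\dot u$ is affine, (1) is a quadratic system in such coordinates, and $\dot h/h$ is an affine function of them. This function does not depend on $h$ alone, because an autonomous scalar ODE has no nonconstant periodic solution. We may therefore take it as the coordinate $v$:

$$\dot h=hv.\tag{5}$$

Conversely, every quadratic system in reciprocal coordinates which includes (5) is a system (1).

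**Theorem 3.** *An isochronous system (1) violating (2) has either exactly 2 equilibria or a surface of equilibria. The systems of the second kind are precisely those which, for some $k$ and in some reciprocal coordinates, consist of (5) and one of the following.*

*(a) With $\sigma=(h,s_1,s_2)$,*

$$\dot\sigma=vL(\sigma),\qquad\dot v=p(\sigma)+\lambda v^2/4.\tag{6a}$$

*Here $\lambda$ is a constant, $L$ is an affine vector field and $p$ is a quadratic polynomial. They satisfy $Lh=h$, $Lp=\lambda p-1$, and $\lambda p<1$ wherever $h\neq0$.*

*(b) With linear forms $l,m$ and a traceless form $q$ in $(s_1,v)$,*

$$\dot s_1=-v,\qquad\dot v=s_1,\qquad\dot s_2=ls_2+mh+q.\tag{6b}$$

*Here $m=0$ unless $l=v$, and $q=0$ unless $l=0$.*

*(c) With $s=s_1+is_2$,*

$$\dot v=\tfrac12(1+v^2-h^2),\qquad\dot s=[\alpha v+i\mu(h-1)]s+\varepsilon[(h-1)^2-v^2].\tag{6c}$$

*Here $2k\mu$ is a nonzero integer, $\alpha$ and $\varepsilon$ are complex, and $\varepsilon=0$ unless $\alpha=\mu=1/2$.*

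An example of (a) is $L(\sigma)=\sigma$, $\lambda=2$, $p=(1-|\sigma|^2)/2$. We now check that the systems (6) are isochronous.

In (6a), $\sigma(t)$ is the image of $\sigma(0)$ under the flow of $L$ at time $\int_0^tv\,dt$, and $\dot p=v(\lambda p-1)$. If $\lambda=0$, the pair $(p,v)$ rotates uniformly. If $\lambda\ne0$, put $r=(1-\lambda p)^{-1/2}$. Then $v=-2\dot r/(\lambda r)$ and $2r\ddot r=1-r^2+\dot r^2$, which is the classical Ermakov–Pinney equation for $\sqrt r$. Its positive solutions are $r=\sqrt{1+a^2}+a\cos(t-t_0)$. In both cases $v$ has period $2\pi$ and mean 0, so $\sigma$ has period $2\pi$. The equilibria form the surface $v=p=0$, which is nonempty because $p$ vanishes somewhere on each orbit of $L$ in $h\neq0$.

In (6b), the forms $v,l,m,q$ have mean 0 along the rotation of $(s_1,v)$. So $h$ is periodic, and so is $s_2$; when $l=v$, use $d(s_2/h)/dt=m$. The equilibria are given by $s_1=v=0$.

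In (6c), put $Z=(h-1-iv)/2$ and $\rho=Z/(1+Z)$. Then

$$\dot Z=iZ(1+Z),\qquad\rho(t)=\rho(0)e^{it},\qquad Z=\rho/(1-\rho).\tag{7}$$

For $h>0$ we have $|\rho|<1$, and $Z$ has mean 0. For $h<0$ we have $|\rho|>1$, and $Z$ has mean $-1$. Thus $v$ has mean 0, and $h-1$ has mean 0 or $-2$. If $\varepsilon=0$, it follows that $s$ has period $2\pi k$. The case $\varepsilon\neq0$ is checked at the end of **Appendix C**. The plane $h=1$, $v=0$ consists of equilibria.

Systems of the first kind also exist.

**Proposition.** *There is a family of dimension 22 of isochronous systems (1) with exactly 2 equilibria.*

*Proof.* Fix $\nu\notin\mathbb Z$ with $k\nu\in\mathbb Z$. Take (5) together with

$$\dot v=\tfrac12(1+v^2-h^2),\qquad\dot s=(\alpha v+i\nu)s+g(h,v),\tag{8}$$

where $\alpha$ is complex and $g$ is any complex quadratic polynomial. After time $2\pi$ the pair $(h,v)$ returns, while $s\mapsto e^{2\pi i\nu}s+c$ with $c$ independent of $s$. The $k$-th iterate of this map is the identity. There is one equilibrium over each of the points $(h,v)=(\pm1,0)$.

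The system determines the affine function $\dot u$ (5 parameters), $\kappa^2$ (1 parameter), and the complex structure on the planes where $h,v$ are constant (2 parameters). Once a coordinate $s$ is chosen for these data, it also determines $\alpha$ and $g$ (14 real parameters). All these parameters vary independently. ∎

## 4. Summarizing remarks

Theorem 2 answers the question of [1] completely for the class (2) considered there. The families (4b)–(4d) have solutions with second harmonics, or with exponentials of trigonometric functions, which a sinusoidal Ansatz cannot detect.

In the full space of 60 coefficients, Theorems 2 and 3 list every nonzero isochronous system with more than 2 equilibria. In particular they list all those having *any* linear conservation law. Indeed, by Lemma 1 below, each level set of such a law in $u\neq0$ contains an equilibrium.

We have not classified the systems with exactly 2 equilibria. The Proposition shows that they allow more free parameters than the whole isochronous part of the class (2).

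## Appendix A

Here we prove 5 lemmas, and then Theorem 1.

**Lemma 1.** *Let a nonzero polynomial vector field be isochronous on $U$, which is $\mathbb R^N$ or an open half-space. Its zero set $S$ in $U$ is a nonempty connected analytic submanifold of even positive codimension. If $S$ is a curve, it is homeomorphic to $\mathbb R$. The eigenvalues of the Jacobian on $S$ are constant and lie in $i\omega\mathbb Z$.*

*Proof.* The flow is an analytic circle action. We use 2 classical theorems [9, Chapters III and VI]. By Smith's theorem, the fixed set of a finite 2-group acting smoothly on $\mathbb R^N$ has the mod 2 homology of a point. By Bochner's theorem, a compact group action is conjugate to its linear part near a fixed point. The conjugacy is obtained by averaging, so here it is analytic.

The fixed sets of the flow at the times $T/2^j$ are therefore nested, closed, connected submanifolds. Their dimensions stabilize, so the sets stabilize, and their limit is $S$. The assertions on codimension and eigenvalues follow from the linearization and from connectedness. ∎

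If $S$ has codimension 2, the nonzero eigenvalues are $\pm ik\omega$. This defines $k$, and we rescale time to make them $\pm i$. Let $w=(w_1,w_2)$ vanish on $S$ with independent differentials. At each point of $S$ we have $\dot w=Aw$ to first order. This *transversal matrix* $A$ has trace 0 and determinant 1:

$$A_{22}=-A_{11},\qquad-A_{12}A_{21}=1+A_{11}^2.\tag{9}$$

**Lemma 2.** *Affine functions satisfying $ab=1+c^2$ identically are constant. In particular, a matrix which satisfies (9) and depends affinely on parameters is constant.*

*Proof.* The functions $a,b$ never vanish. ∎

Such a constant matrix equals $J$ in suitable linear coordinates.

**Lemma 3** (a case of [4]). *A quadratic field which is isochronous on $\mathbb R^2$ is affine.*

*Proof.* If the field is nonzero, it has a unique zero, and we may write it as $Jw+Q(w)$ with $Q$ homogeneous. Let $e$ be a unit vector. The component of the field normal to the line $w=re$ is $r+r^2\det(e,Q(e))$.

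Suppose that the determinant is nonzero. Then this component has one sign for all large $|r|$. The orbits meeting a given closed disc fill a compact set, so there are closed orbits outside any disc. Such an orbit encloses the origin, yet crosses the line in one direction only, which is impossible.

Hence $Q(w)=l(w)w$ with $l$ linear. In polar coordinates, $\dot\theta=1$ and $d(1/r)/dt=-l(\cos\theta,\sin\theta)$. Large solutions blow up unless $l=0$. ∎

**Lemma 4.** *Let $\dot w=Jw$ and $\dot\zeta=l(w)\zeta+g(w)$, with $l$ linear, $g$ quadratic and $g(0)=0$. Suppose that all solutions are periodic. Then $g=\dot\phi-l\phi+q$, where $\phi(w)$ is affine, $q$ is a traceless form, and $q=0$ if $l\neq0$.*

*Proof.* If $l=0$, the quadratic part of $g$ must have mean 0, and every linear form is the time derivative of a linear form.

Otherwise rotate and scale $w=(\xi,\eta)$ so that $l=\xi$. Periodicity means that $e^{-\eta}g$ has mean 0 on every circle about the origin. For $\phi=1,\eta,\xi$, the function $\dot\phi-\xi\phi$ equals $-\xi$, $\xi-\xi\eta$, $-\eta-\xi^2$. These 3 functions satisfy the condition, and modulo them $g=a\eta+b\eta^2$. On a circle of small radius $r$ the mean is

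$$(b-a)\langle\eta^2\rangle+(b/2-a/6)\langle\eta^4\rangle+O(r^6).$$

Hence $a=b=0$. ∎

**Lemma 5.** *In Lemma 1, let the field be quadratic, let $S$ have codimension 2, and let its affine span be a hyperplane $v=0$. Then in suitable affine coordinates $(\sigma,v)$*

$$\dot\sigma=v[L(\sigma)+va],\qquad\dot v=p(\sigma)+\gamma v^2,\qquad Lp=\lambda p-1.\tag{10}$$

*Here $L$ is affine, $p$ is irreducible of degree 2, and $\lambda,\gamma$ are constants. The constant vector $a$ is a multiple of $L(\sigma)$ at every point of $S$.*

*Proof.* Some component of the field has a nonzero restriction $p$ to $v=0$. It is irreducible of degree 2, since otherwise an affine factor would vanish on the connected analytic manifold $S$. As $S$ is a hypersurface in $v=0$, every polynomial on $v=0$ which vanishes on $S$ is divisible by $p$. So on $v=0$ the field is $p$ times a constant vector $m$.

The Jacobian has rank 2 on $S$, so $p$ and $v$ have independent differentials there. By (9), $m$ is transverse to $v=0$. Choose $\sigma$ constant along $m$, and rescale $p$. Then

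$$\dot\sigma=v(L+va),\qquad\dot v=p+v\,n(\sigma)+\gamma v^2,$$

with $L,n$ affine. The transversal matrix of $(p,v)$ has rows $(0,Lp)$ and $(1,n)$. Thus $n=0$ and $Lp=-1$ on $S$, which gives (10).

Suppose that $a$ and $L$ are independent at a point of $S$. Choose a local first integral $\phi(\sigma)$ of $L$ with $\partial_a\phi>0$. Then $\dot\phi=v^2\partial_a\phi$, which is impossible along the nearby nonconstant periodic solutions. ∎

**Proof of Theorem 1.** The quadratic parts distinguish the 5 forms. The quadratic part is 0 in (3a), and its values span a plane in (3c). In the other cases it is a quadratic form times a vector $e$. The form has rank 1 in (3b) and rank 2 in (3d) and (3e). Its kernel contains $e$ in (3d) but not in (3e).

For necessity, suppose first that the field has a nonconstant affine first integral $\zeta$. Lemma 3, applied on its level planes, gives $\dot w=A(\zeta)w+b(\zeta)$, with $A$ affine and $b$ quadratic. The eigenvalues of $A(\zeta)$ lie in a discrete set, so they are always $\pm i$. By Lemma 2 we may take $A=J$. Translating $w$ by an affine function of $\zeta$ leaves only the term of $b$ in $\zeta^2$. A rotation and a scaling give (3a) or (3b).

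From now on there is no such integral, so the 3 components of the field are linearly independent. We distinguish 3 cases by the affine span of the curve $S$.

*Case 1: $S$ is a line*, say $w=0$. Then

$$\dot w=A(\zeta)w+Q(w),\qquad\dot\zeta=l(w)\zeta+g(w),\qquad g(0)=0.$$

Lemmas 2 and 3 give $\dot w=Jw$. Replace $\zeta$ by $\zeta-\phi$, with $\phi$ from Lemma 4. A rotation and a scaling then give (3d) or (3e).

*Case 2: $S$ spans a plane.* We use (10). If $a\neq0$, then $L$ is parallel to $a$ on $S$, hence everywhere, and a linear form in $\sigma$ vanishing on $a$ is a first integral. So $a=0$.

The conic $p=0$ is homeomorphic to $\mathbb R$, so it is a parabola. We may write $p=c\zeta^2-\eta$ with $c\neq0$. The pair $(p,v)$ ranges over all of $\mathbb R^2$ and satisfies

$$\dot p=v(\lambda p-1),\qquad\dot v=p+\gamma v^2.\tag{11}$$

Lemma 3 gives $\lambda=\gamma=0$. Then $L\eta=1+2c\zeta L\zeta$, so $L\zeta$ is constant. This constant is nonzero, since $\zeta$ is not a first integral. Rescale $\zeta$ to make it 1, put $\xi=v$, and scale all 3 variables to make $c=1$. The result is (3c).

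*Case 3: $S$ spans $\mathbb R^3$.* We show that this cannot happen.

Since $S$ is a connected analytic curve and a real algebraic set, its Zariski closure $C$ in complex projective space is an irreducible curve. It is nonplanar and lies on 3 independent quadrics. No quadric through $C$ contains a plane, so a general plane section of $C$ lies on 3 independent conics. That section consists of $\deg C$ points, no 3 of them collinear [10, Chapter III, §1]. But 4 such points lie on only 2 independent conics. Hence $C$ is a twisted cubic, and the components of the field form a basis of its quadrics.

The curve $C$ has a real parametrization by cubic polynomials, and $S$ is the set of all its finite real points. As $S$ is connected, $C$ has exactly one real point at infinity. Place that point at the parameter value $\tau=\infty$. The common denominator of the parametrization then has no real zero, and can be taken to be $1$ or $1+\tau^2$.

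*Denominator $1+\tau^2$.* In suitable affine coordinates $(x,w)\in\mathbb R\times\mathbb C$, the curve $S$ is $(\tau,1/(\tau+i))$. Put $e=(x+i)w-1$. A basis of the quadrics consists of $\operatorname{Re}e$, $\operatorname{Im}e$ and

$$n=\operatorname{Im}(\bar we)=|w|^2+\operatorname{Im}w.$$

Thus $\dot w=Ke+cn$, with $K$ real-linear and $c$ complex. From $\dot e=w\dot x+(x+i)\dot w$, the transversal matrix of $e$ is $A(\tau)=\tau K+O(1)$ as $\tau\to\pm\infty$.

By (9), the off-diagonal entries of $A$ never change sign, so those of $K$ vanish. Then (9) shows that $A$ is bounded, so $K=0$. The 2 components of $\dot w$ are therefore linearly dependent, a contradiction.

*Denominator 1.* Now $S$ is $(x,y,z)=(\tau,\tau^2,\tau^3)$. A basis of the quadrics is $p=y-x^2$, $q=z-xy$, $n=xq-yp$. Write

$$\dot x=a_1p+a_2q+a_3n,\quad\dot y=b_1p+b_2q+b_3n,\quad\dot z=c_1p+c_2q+c_3n.$$

The transversal matrix of $(p,q)$ has entries

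$$\begin{aligned}
A_{11}&=b_1-b_3\tau^2-2\tau(a_1-a_3\tau^2),\\
A_{12}&=b_2+b_3\tau-2\tau(a_2+a_3\tau),\\
A_{21}&=c_1-c_3\tau^2-\tau(b_1-b_3\tau^2)-\tau^2(a_1-a_3\tau^2),\\
A_{22}&=c_2+c_3\tau-\tau(b_2+b_3\tau)-\tau^2(a_2+a_3\tau).
\end{aligned}$$

The vanishing of the trace gives $a_3=0$ and $a_2=-2b_3$. Since $A_{12}$ has no zero, $b_3=2a_2$. Hence $a_2=b_3=0$, and $\dot x=a_1p$ with $a_1\neq0$. The coefficient of $\tau^2$ in the second relation (9) gives $b_2(a_1+c_3)=4a_1^2$.

The exact equations are now

$$\dot p=A_{11}(x)p+b_2q,\qquad\dot q=A_{21}(x)p+A_{22}(x)q-(a_1+c_3)p^2.$$

Using $A^2=-I$ we obtain $\ddot p=-p-6a_1^2p^2$, that is,

$$\frac d{dt}\Big(\dot p+\frac x{a_1}\Big)=-6a_1^2p^2.$$

So no solution with $p(0)\neq0$ is periodic, a contradiction. ∎

## Appendix B

Here we complete the proof of Theorem 2.

With $y\in\mathbb R^3$, the system reads $u\dot y=Q(y)+M(u)y+e(u)$. Here $Q$ is homogeneous of degree 2 and independent of $u$, $M$ is affine, and $e$ is quadratic.

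The field on $u=\mathrm{const}$ is nonzero for all but finitely many $u$. Hence some value of $k$ occurs for an infinite set $\mathcal U$ of values of $u$, and we rescale time accordingly. The normal form (3) is determined by $Q$, so it is the same throughout $\mathcal U$. Rational identities in $u$ which hold on $\mathcal U$ hold identically.

*Case 1: the form (3b), or the form (3a) with a nonzero linear form $\zeta(y)$ conserved for all $u$.* In (3b), the linear form whose square appears in $Q$ is such a $\zeta$. The other 2 coordinates $w$ obey an affine system whose matrix is affine in $1/u$. By Lemma 2 we may write $\dot w=Jw+b(\zeta,u)/u$, with $b$ quadratic. Translating $w$ by an affine function of $(\zeta,u)$ replaces $b$ by $b(\zeta,0)$. This is (4a).

*Case 2: the forms (3d) and (3e), or the form (3a) with 2 independent linear forms $w(y)$ obeying a closed system with eigenvalues $\pm i$.* In (3d) and (3e), the linear forms vanishing on the values of $Q$ provide such a $w$. As in Case 1, we reduce its equation to

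$$\dot w=J(w-w_0/u),$$

with $w_0$ constant. Let $z$ be a third coordinate.

For (3e), we can choose $z$, and rotate and scale $w=(\xi,\eta)$, so that $Q=\xi z\,\partial_z$. The factorization of $\xi z$ is unique up to constants, so (3e) implies

$$u\dot z=(\xi-\xi_0)(z-z_0),$$

where $\xi_0$ is the first component of $w_0/u$. The coefficients $\xi_0$ and $z_0$ must be affine in $u$. Hence $\xi_0=0$, and $\zeta=z-z_0$ gives (4c).

For (3d) and (3a),

$$u\dot z=q(w)+l_0(w)+u\,l_1(w)+c(u),$$

with $q$ traceless, $l_0,l_1$ linear and $c$ quadratic. Replacing $z$ by $z+l_1(Jw)$ removes $l_1$. The right-hand side must vanish at $w=w_0/u$, so $q(w_0)=l_0(w_0)=0$ and $c=0$. If $w_0=0$, a rotation gives (4d). Otherwise rotate so that $w_0=(0,\kappa)$. Then $q=\beta\xi\eta$ and $l_0=\alpha\xi$, which gives (4c).

In the remaining 2 cases we shall find affine coordinates $(u,\xi,\eta,\zeta)$ with

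$$\dot\zeta=\xi,\qquad\dot\xi=-\eta+f(\zeta)/u,\qquad\dddot\zeta=-\dot\zeta.\tag{12}$$

Differentiating the second of these equations yields (4b).

*Case 3: the form (3c).* Choose coordinates $(y_1,y_2,\zeta)$ with $Q=(\zeta^2,2y_1\zeta,0)$. Up to a factor, $\zeta$ is the only linear form vanishing on the values of $Q$. Also, $y_1$ and $\zeta$ span the linear forms on which $Q$ depends. Therefore (3c) implies $\dddot\zeta=-\dot\zeta$ and

$$\begin{aligned}
R_1:=u\dot y_1&=\zeta^2+b_1y_1+b_2y_2+b_3\zeta+b_0,\\
R_2:=u\dot y_2&=2y_1\zeta+c_1y_1+c_2y_2+c_3\zeta+c_0,\\
R_3:=u\dot\zeta&=ay_1+a_3\zeta+a_0,\qquad a\not\equiv0.
\end{aligned}$$

The coefficients $a_0,b_0,c_0$ are quadratic in $u$, and the others are affine. The equation $\dddot\zeta=-\dot\zeta$ reads

$$(2a\zeta+ab_3+a_3^2+u^2)R_3+a(a_3+b_1)R_1+ab_2R_2=0.$$

Its coefficients of $y_1\zeta$, $\zeta^2$ and $y_1$ give

$$b_2=-a,\qquad b_1=-3a_3,\qquad a(c_1-b_3)=u^2+7a_3^2.$$

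By Lemma 2 in the variable $1/u$, the quotients $a/u$ and $a_3/u$ are constant. The coefficient of $\zeta$ then shows that $u^2$ divides $aa_0$, so $u$ divides $a_0$.

Thus $\xi=R_3/u$ is affine. Modulo $u$, the polynomial $R_1$ depends on $\zeta$ only. Since $a/u$ and $b_2/u$ are nonzero constants, we obtain (12).

*Case 4: the form (3a) in general.* The matrix $M(u)/u=M_1+M_0/u$ has characteristic polynomial $\lambda^3+\lambda$, identically in $1/u$. Choose coordinates $(w,z)$ with

$$M_1=\begin{pmatrix}J&0\\0&0\end{pmatrix},\qquad M_0=\begin{pmatrix}B&b\\c^{\mathsf T}&d\end{pmatrix}.$$

The terms in $1/u$ of the characteristic polynomial show that $d=0$ and that $B$ is symmetric with trace 0. The terms in $1/u^2$ and $1/u^3$ then give

$$c^{\mathsf T}b=\det B,\qquad c^{\mathsf T}Jb=0,\qquad c^{\mathsf T}Bb=0.$$

Suppose that $B=0$. Then $b=0$ or $c=0$. If $b=0$ we are in Case 2. If $c=0$, then $\dot z$ depends only on $u$, so it vanishes and we are in Case 1.

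Suppose that $B\neq0$. Then $\det B<0$, so $b$ and $c$ are nonzero and parallel. Rotating $w$ and scaling $z$ we obtain, with $\beta\neq0$,

$$u\dot w_1=-uw_2+\beta(w_2+z)+e_1,\quad u\dot w_2=(u+\beta)w_1+e_2,\quad u\dot z=-\beta w_1+e_3.$$

Equilibria exist for all $u\in\mathcal U$, so $\beta e_2+(u+\beta)e_3=0$. Hence $u$ divides $e_2+e_3$. Then $\zeta=w_2+z$ and $\xi=w_1+(e_2+e_3)/u$ give (12).

*The dimension.* In arbitrary coordinates, a system (4a) is $\dot\zeta=0$, $\dot w=\tilde Jw+b(\zeta,u)/u$, with $\tilde J^2=-I$. It is specified by the plane spanned by its values (2 parameters), by $\tilde J$ (2 parameters), and by the 2 quadratic polynomials $b$ (12 parameters). Once coordinates $(w,\zeta)$ are chosen for each plane, the system determines these data. So this family has dimension 16.

The affine changes of coordinates which preserve $u$ form a group of dimension 15. Suppose that a normal form has $j$ parameters, and that a subgroup of dimension $j-1$ changes only the values of these parameters. Then the corresponding family has dimension at most 16. The following subgroups have this property:

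- for (4b), with $j=3$: common scalings of $\xi,\eta,\zeta$, and translations of $\zeta$;
- for (4c), with $j=4$: common scalings of $\xi,\eta$, and affine changes of $\zeta$;
- for (4d), with $j=3$: common scalings of $\xi,\eta$, and scalings of $\zeta$.

For each $k$ the 4 families are semialgebraic, and $k$ is discrete. Their union therefore has dimension 16. ∎

## Appendix C

Here we complete the proof of Theorem 3.

We use Loud's theorem [2, 3]: the origin is an isochronous center of

$$\dot X=-Y+XY,\qquad\dot Y=X+DX^2+FY^2\tag{13}$$

if and only if $(D,F)$ is $(0,1)$, $(-\frac12,2)$, $(0,\frac14)$ or $(-\frac12,\frac12)$. In the first 2 cases, $\psi=(1-X)^{-F}$ satisfies $\ddot\psi=1-\psi$. It reaches 0 when $|\dot\psi(0)|$ is large, and the solution then blows up. Hence *isochrony on the whole half-plane $X<1$ requires*

$$(D,F)=(0,\tfrac14)\quad\text{or}\quad(D,F)=(-\tfrac12,\tfrac12).\tag{14}$$

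We work in reciprocal coordinates. By Lemma 1, the equilibria in each of the half-spaces $\pm h>0$ form a point or a surface. This proves the first assertion of Theorem 3.

Suppose that there is a surface $S$ of equilibria, and choose the sign of $\kappa$ so that it lies in $h>0$. Rescale time as in **Appendix A**, and define $v$ by (5). Since $S$ lies in $v=0$, it spans either this hyperplane or a plane.

*Case 1: $S$ spans $v=0$.* Apply Lemma 5. As $\dot h$ vanishes on $v=0$, the function $h$ depends on $\sigma$ only. Then (5) gives $Lh=h$ and $\partial_ah=0$. Since $a$ is a multiple of $L$ on $S$, it follows that $a=0$. So (11) holds.

The flow of $L$ preserves $h>0$. Along its orbit through a point of $S$, the function $p$ takes every value with $\lambda p<1$. Thus (11) is isochronous on $\lambda p<1$. If $\lambda=0$, Lemma 3 gives $\gamma=0$. Otherwise $(X,Y)=(\lambda p,\lambda v)$ satisfies (13) with $D=0$ and $F=\gamma/\lambda$, and (14) gives $\gamma=\lambda/4$.

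A solution starting with $X\geq1$ keeps $X\geq1$, so it has $\dot Y\geq1$ and is not periodic. Hence $\lambda p<1$ wherever $h\neq0$. This is (6a).

In the remaining 2 cases, $S$ spans a plane $w=0$, where $w=(p,v)$ and $p$ is affine. The field vanishes on this whole plane. By Lemma 2 its transversal matrix is constant, so $w$ obeys a closed planar quadratic system.

*Case 2: $h$ is not constant on the plane.* Take coordinates $(p,v,h,s_2)$. Then $w$ ranges over all of $\mathbb R^2$ in $h>0$, so its system is linear by Lemma 3. With $s_1=\dot v$ we have

$$\dot s_1=-v,\qquad\dot s_2=l(w)s_2+m(w)h+g(w),$$

where $l,m$ are linear, $g$ is quadratic and $g(0)=0$.

Let $\hat l$ be the linear form whose time derivative is $l$. Along a solution $h=ce^{-s_1}$, with $c\neq0$ arbitrary. Periodicity therefore requires both $e^{-\hat l}g$ and $e^{-\hat l-s_1}m$ to have mean 0. So Lemma 4 applies to the pairs $(l,g)$ and $(l-v,m)$.

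The first application reduces $g$ to a traceless form $q$, which is 0 unless $l=0$. If $l\neq v$, the second gives $m=\dot\phi-(l-v)\phi$. Here $\phi$ is constant, because $m$ has no quadratic part. Replacing $s_2$ by $s_2-\phi h$ removes $m$. This is (6b).

*Case 3: $h$ is constant on the plane.* Choose $\kappa$ so that $h=1$ there. The closed system consists of (5) and $\dot v=a(h)+n(h)v+Fv^2$, with $n$ affine. By Lemma 1 it has an equilibrium in each half-plane $\pm h>0$. The trace $n(h)$ vanishes at both, so $n=0$.

Thus $(X,Y)=(1-h,v)$ satisfies (13), and $D\neq0$ because there are 2 equilibria. By (14), $\dot v=(1+v^2-h^2)/2$, so (7) holds. The other 2 coordinates obey

$$\dot s=[(h-1)B_1+vB_2]s+g(h,v),\qquad g(1,0)=0,$$

with constant $2\times2$ matrices $B_1,B_2$ and with $g$ quadratic. Periodicity over the point $(h,v)=(-1,0)$ gives $\exp(-4\pi kB_1)=I$. So we may take $B_1=\mu J$ with $2k\mu\in\mathbb Z$.

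*Suppose that $\mu=0$.* Then also $g(-1,0)=0$, and

$$g=(1-h^2)g_0+v(g_1+hg_2+vg_3)$$

with constant vectors $g_j$. Replacing $s$ by $s-2vg_0$ removes $g_0$.

In $h>0$, periodicity requires $h^{-B_2}g$ to have mean 0. The terms with $g_1$ and $g_2$ are time derivatives of functions of $h$. Hence $v^2h^{-B_2}g_3$ has mean 0. Shrinking the orbit to $(1,0)$ gives $g_3=0$. This is (6a), with $\lambda=2$ and $p=(1-h^2)/2$.

*Suppose that $\mu\neq0$.* On the orbit $\rho=\epsilon e^{it}$, with $\epsilon$ small, the functions

$$h-1=2\epsilon\cos t+O(\epsilon^2),\qquad v=-2\epsilon\sin t+O(\epsilon^2)$$

both have mean exactly 0. Picard iteration shows that the monodromy of the homogeneous equation over time $2\pi k$ is

$$I+4\pi k\epsilon^2(B_1B_2-B_2B_1)+O(\epsilon^3).$$

It must equal $I$, so $B_2$ commutes with $J$. Thus $B_2$ is multiplication of $s=s_1+is_2$ by a complex number $\alpha$. With $b=-\alpha-\mu$ and $c=\mu-\alpha\neq b$, the equation becomes

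$$\dot s=i(c\bar Z-bZ)s+g,\qquad g=\sum_{1\le j+l\le2}g_{jl}Z^j\bar Z^l.$$

For $|\rho|<1$, the function $E=(1-\rho)^{-b}(1-\bar\rho)^{-c}$ is a periodic integrating factor. So $Eg$ must have mean 0. The terms of this mean in $|\rho|^2$ and $|\rho|^4$ give

$$\begin{aligned}
c\,g_{10}+b\,g_{01}+g_{11}&=0,\\
(b+1)(c+1)g_{11}+c(c+1)g_{20}+b(b+1)g_{02}&=0,
\end{aligned}\tag{15}$$

where the first relation has been used to simplify the second.

For a complex affine function $\phi(h,v)$, put $\delta\phi=\dot\phi-i(c\bar Z-bZ)\phi$. Replacing $s$ by $s-\phi$ subtracts $\delta\phi$ from $g$. Each $\delta\phi$ satisfies (15), since $E\,\delta\phi=d(E\phi)/dt$. Explicitly,

$$\begin{aligned}
\delta1&=i(bZ-c\bar Z),\\
\delta Z&=i[Z+(b+1)Z^2-cZ\bar Z],\\
\delta\bar Z&=-i[\bar Z+(c+1)\bar Z^2-bZ\bar Z].
\end{aligned}$$

If $\{b,c\}\neq\{0,-1\}$, these 3 polynomials are independent, and (15) consists of 2 independent conditions on 5 coefficients. Hence $g=\delta\phi$ for some $\phi$. We obtain (6c) with $\varepsilon=0$.

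Otherwise, conjugating $s$ if necessary, we may take $(b,c)=(-1,0)$. Then $\alpha=\mu=1/2$, and (15) gives $g_{11}=g_{01}$. Subtracting multiples of $\delta1$ and $\delta\bar Z$ leaves

$$g=g_{20}Z^2+g_{02}\bar Z^2.$$

Now $E=1-\rho$ is a periodic integrating factor in both half-planes. For $|\rho|<1$ the mean of $Eg$ is 0. For $1<|\rho|<\infty$, the expansion $Z^2=1+2/\rho+\cdots$ shows that the mean is $g_{02}-g_{20}$. Over the point $Z=-1$ the equation is $\dot s=-is+\mathrm{const}$, whose solutions have period $2\pi$.

So the system is isochronous if and only if $g_{20}=g_{02}$. Since $Z^2+\bar Z^2=[(h-1)^2-v^2]/2$, this proves both necessity and sufficiency in the exceptional case of (6c). ∎
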